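\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{conjecture}[subsubsection]{Conjecture}
\newtheorem{question}[subsubsection]{Question}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\eff}{{\rm eff}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
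\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}

\title{On the Asok--{\O}stv{\ae}r conjecture for rational and ruled threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Asok--{\O}stv{\ae}r conjecture predicts that a topologically contractible smooth affine complex variety $X$ is stably $\A^1$-contractible. For a threefold $X$, we show that this holds if and only if a smooth compactification of $X$ is universally $\CH_0$-trivial. The conjecture follows for all threefolds which are retract rational or birationally ruled. The proof uses Bloch's conjecture for surfaces with $p_g=0$, whose general type case is the subject of a recent preprint.
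\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The conjecture of Asok and {\O}stv{\ae}r \cite[Conjecture~5.3.11]{AO} predicts that
$$
\Sigma^{\infty}_{\PP^1}(X,x)\simeq 0
$$
in the stable motivic homotopy category, for every pointed smooth affine complex variety $X$ whose underlying manifold is contractible. A variety with this property is called \emph{stably $\A^1$-contractible}. In concrete terms, no motivic cohomology theory should distinguish a smooth variety $T$ from $T\times X$. For instance, the two should have the same Chow groups and the same algebraic $K$-groups.

In dimension at most two, the conjecture follows from Asok's computation of the motive \cite{As}, which rests on the rationality theorem of Gurjar and Shastri \cite{GuS}. In dimension three it has been checked for particular families. Hoyois, Krishna and {\O}stv{\ae}r proved it for the Koras--Russell threefolds of the first and second kind \cite{HKO} (see also \cite{DF}), and Dubouloz, Pauli and {\O}stv{\ae}r for certain affine modifications \cite{DPO}. The vanishing of the Chow groups of $X$ itself is a weaker statement. After work of Syed on Koras--Russell threefolds of the third kind \cite{Sy}, it was proved by Liu and Roy for all rational contractible affine threefolds \cite{LR}.

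We treat arbitrary smooth threefolds $X$ with the integral homology of a point, and proceed in two steps. Let $\bar X$ be a smooth projective compactification. The first step concerns rational coefficients: the rational motive of $X$ is trivial if and only if $\CH_0(\bar X)\otimes\Q=\Q$ (Proposition \ref{prop-rational}).

The second step determines the torsion that is left. By duality, the motive of a threefold is controlled by the motivic cohomology in weight three of the products $T\times X$. The norm residue theorem removes every degree except the last, and we identify the last degree with the sheaf
$$
\cA_0(\bar X):\quad T\longmapsto \ker\big(\deg:\CH_0(\bar X_{\C(T)})\to\Z\big)
$$
(Propositions \ref{prop-etale} and \ref{prop-zero-cycles}). Together, the two steps give a formula for the integral motive with compact support.

\begin{thm*}[cf.~Theorem \ref{main-thm} and Corollary \ref{cor-ruled}]
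Let $X$ be a smooth quasi-projective complex threefold with the integral homology of a point, and let $\bar X$ be a smooth projective compactification.
\begin{enumerate}
\item If $\CH_0(\bar X)\otimes\Q=\Q$, for example if $X$ is uniruled, then
$$
M^c(X)\cong \Z(3)[6]\oplus\cA_0(\bar X).
$$
\item $X$ is stably $\A^1$-contractible if and only if $\bar X$ is universally $\CH_0$-trivial.
\item If $X$ is retract rational, or birational to the product of a surface with $\PP^1$, then $X$ is stably $\A^1$-contractible.
\end{enumerate}
\end{thm*}

Thus, for threefolds, the conjecture depends only on the stable birational class. It holds for all rational threefolds, and for all threefolds with a non-trivial action of $\G_a$ or $\G_m$. We do not prove it for every threefold. By (2), what remains is exactly a weak form of the generalized van de Ven question, which asks whether contractible varieties are rational (see \cite{AO}, \cite{LR}).

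The first step relies on the decomposition of the diagonal of Bloch and Srinivas \cite{BS}, through a theorem of Gorchinskiy and Guletski\u{\i} \cite{GG}, and on Bloch's conjecture for surfaces with $p_g=0$. The latter is a theorem of Bloch, Kas and Lieberman \cite{BKL} for surfaces which are not of general type. For surfaces of general type we quote the preprint \cite{OAI}. We apply it only to the components of the boundary of $X$, and to the base of a fibration of $\bar X$ in rational curves. Its use on the boundary cannot be avoided (Remark \ref{remark-necessary}).

\section{Motives of acyclic varieties}

\subsection{Motives and homology sheaves}
Varieties are quasi-projective over $\C$. A variety is \emph{acyclic} (resp.~\emph{$\Q$-acyclic}) if it has the integral (resp.~rational) singular homology of a point. A \emph{compactification} of a smooth variety is always smooth and projective.

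We work in Voevodsky's categories $DM^{\eff}_{gm}\subset DM^{\eff}_{-}$ over $\C$ (\cite{V1}, \cite{MVW}). Coefficients are integral, unless a subscript $\Q$ is added. The motive of $V$ is written $M(V)$, and the motive with compact support $M^c(V)$. For smooth $V$, the group
$$
H^j(V,\Z(n))=\Hom(M(V),\Z(n)[j])
$$
equals $\CH^n(V)$ if $j=2n$, and vanishes if $j>2n$ \cite[Lecture~19]{MVW}.

An object $N$ of $DM^{\eff}_-$ has homology sheaves $h_i(N)$, associated with the presheaves $T\mapsto\Hom(M(T)[i],N)$. They are homotopy invariant Nisnevich sheaves with transfers. If $h_i(N)=0$ for all $i\neq0$, then $N\cong h_0(N)$. For such a sheaf $F$ and a function field $L=\C(T)$, we write $F(L)$ for the stalk at the generic point of $T$. A morphism of such sheaves is an isomorphism if it is bijective on all function fields \cite[Corollary~11.2]{MVW}.

Let $X$ be smooth and connected of dimension $d$, with a base point $x$. We have $M(X)=\Z\oplus\tM(X)$. For a cohomology theory $H$ and a smooth variety $T$ we set
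$$
\tH(T\times X)=\ker\big(H(T\times X)\to H(T\times\{x\})\big).
$$
Duality \cite[Theorem~4.3.7]{V1} gives $M^c(X)=M(X)^*(d)[2d]$. Hence
\begin{equation}\label{eq-N}
M^c(X)=\Z(d)[2d]\oplus N(X),\qquad N(X):=\tM(X)^*(d)[2d].
\end{equation}
The motive $N(X)$ is effective, being a summand of $M^c(X)$. It vanishes if and only if $\tM(X)$ does. By duality and cancellation,
\begin{equation}\label{eq-Hom-N}
\Hom(M(T)[i],N(X))=\tH^{2d-i}(T\times X,\Z(d))
\end{equation}
for all smooth $T$ and all $i$. The idea of testing stable contractibility on the products $T\times X$ by means of duality comes from \cite{HKO}.

\subsection{Zero cycles}
For a smooth variety $V$ and a function field $L$ we have
\begin{equation}\label{eq-h0}
h_0(M^c(V))(L)=\CH_0(V_L),
\end{equation}
compatibly with restriction to open subsets of $V$.

\begin{definition}
Let $V$ be smooth, projective and connected. We set
$$
\cA_0(V)=\ker\big(h_0(M(V))\to\Z\big),
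$$
so that $\cA_0(V)(L)$ is the group of classes of degree zero in $\CH_0(V_L)$. The variety $V$ is \emph{universally $\CH_0$-trivial} if $\cA_0(V)=0$.
\end{definition}

Up to isomorphism, $\cA_0(V)$ depends only on the stable birational class of $V$. Indeed, the graph of a birational map defines a morphism of motives which is bijective on $\CH_0$ over every field \cite[Example~16.1.11]{Fu}, and so does the projection $V\times\PP^n\to V$.

We will often use the moving lemma for zero cycles: on a smooth variety over a field of characteristic zero, every zero cycle is rationally equivalent to one supported in a given dense open subset.

\subsection{The Asok--{\O}stv{\ae}r conjecture}

\begin{conjecture}[{\cite[Conjecture~5.3.11]{AO}}]\label{conj}
A topologically contractible smooth affine variety is stably $\A^1$-contractible.
\end{conjecture}

\begin{remark}\label{remark-Bachmann}
By a theorem of Bachmann \cite{Ba}, a compact motivic spectrum over $\C$ vanishes if its integral motive vanishes. Therefore a smooth connected variety $X$ is stably $\A^1$-contractible if and only if $\tM(X)=0$.
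\end{remark}

One implication of our criterion holds in every dimension.

\begin{lemma}\label{lemma-necessary}
Let $X$ be smooth and connected, with compactification $\bar X$. If $\tM(X)=0$ then $\cA_0(\bar X)=0$. If $\tM(X)_{\Q}=0$ then $\CH_0(\bar X)\otimes\Q=\Q$.
\end{lemma}

\begin{proof}
For every function field $L$, the map $h_0(M(X))(L)\to\CH_0(\bar X_L)$ is surjective by the moving lemma, and it preserves degrees. If $\tM(X)=0$, the degree identifies its source with $\Z$. The same argument works with rational coefficients.
\end{proof}

\section{The conjecture for threefolds}

Throughout this section, $X$ is a smooth threefold and $\bar X$ is a compactification whose boundary $D=\bigcup_i D_i$ is a divisor with simple normal crossings. Since $\CH_0(\bar X)$ and $\cA_0(\bar X)$ are birational invariants, the statements about them hold for any other compactification as well.

\subsection{Holomorphic forms and the boundary}

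\begin{lemma}\label{lemma-forms}
If $X$ is $\Q$-acyclic then $H^0(\bar X,\Omega^p_{\bar X})=0$ for all $p>0$, and $p_g(D_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
The space $H^0(\bar X,\Omega^p_{\bar X}(\log D))$ injects into $H^p(X,\C)$ \cite[\S3.2]{De}, so it is zero for $p>0$. This gives the first claim. For the second, consider the residue sequence
$$
H^0(\bar X,\omega_{\bar X}(D_i))\to H^0(D_i,\omega_{D_i})\to H^1(\bar X,\omega_{\bar X}).
$$
The left term is contained in $H^0(\bar X,\Omega^3_{\bar X}(\log D))=0$. The right term is dual to $H^2(\bar X,\OO_{\bar X})$, which vanishes by the first claim and Hodge symmetry.
\end{proof}

We quote Bloch's conjecture in the following form.

\begin{thm}[\cite{BKL}, \cite{OAI}]\label{thm-Bloch}
Let $S$ be a smooth, projective and connected surface with $p_g(S)=0$. Then the Albanese map is an isomorphism from the degree zero part of $\CH_0(S)$ onto ${\rm Alb}(S)(\C)$.
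\end{thm}

In particular, $\CH_0(S)$ is then supported on a smooth ample curve, and $\CH_0(S)=\Z$ if in addition $q(S)=0$.

The next lemma is a standard consequence (see also \cite{NC}).

\begin{lemma}\label{lemma-uniruled}
If $X$ is $\Q$-acyclic and uniruled then $\CH_0(\bar X)\otimes\Q=\Q$.
\end{lemma}

\begin{proof}
Let $f:V\to S$ be a model of the maximal rationally connected fibration of $\bar X$ \cite[IV.5]{Ko}, with $V$ and $S$ smooth and projective. We have $\dim S\le2$, and $S$ carries no non-zero holomorphic form of positive degree, by Lemma \ref{lemma-forms}. Hence $\CH_0(S)=\Z$; for a surface this is Theorem \ref{thm-Bloch}.

Let $\imath:S'\to V$ be a smooth complete intersection such that $g=f\circ\imath$ is generically finite of degree $e>0$. If $v$ lies in a suitable dense open subset of $V$, then the fibre through $v$ is rationally connected and meets $S'$ transversally in $e$ points. Therefore $e[v]=\imath_*g^*[f(v)]$, and this class does not depend on $v$. We conclude by the moving lemma.
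\end{proof}

\subsection{Rational coefficients}
We regard rational Chow motives as a full subcategory of $DM_{gm,\Q}$ and put $\LL=\Q(1)[2]$. Let $\cC$ be the category of direct summands of finite sums of motives $M(C)_{\Q}\otimes\LL^a$, with $C$ a smooth projective curve and $a\geq0$. It contains the motives of points. For $P\in\cC$ we denote by $H(P)$ its Betti homology, a graded polarizable Hodge structure.

\begin{thm}[\cite{GG}]\label{thm-GG}
Let $V$ be a smooth projective threefold such that $\CH_0(V)\otimes\Q$ is supported on a curve. Then $M(V)_{\Q}\in\cC$.
\end{thm}

\begin{lemma}\label{lemma-split}
Let $P,P'\in\cC$.
\begin{enumerate}
\item An endomorphism $\nu$ of $P$ with $H(\nu)=0$ is nilpotent.
\item If $u:P\to P'$ is a morphism and $H(u)$ is injective, then $u$ is a split monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1). The objects of $\cC$ are finite dimensional in the sense of Kimura, so \cite[Proposition~7.5]{Ki} applies.

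For (2). By semisimplicity, $H(u)$ has a retraction in the category of graded Hodge structures. The retraction is given by Hodge classes on products of two curves, and these are algebraic by the Lefschetz $(1,1)$-theorem. We obtain $s:P'\to P$ with $H(su)=\id$. By (1), $su$ is invertible.
\end{proof}

We also need Bondarko's weight complex functor $t$ (\cite[\S6]{Bo1}, \cite[\S\S3,\,6]{Bo2}). It is an exact and conservative functor from $DM^{\eff}_{gm,\Q}$ to the bounded homotopy category of rational Chow motives. It sends a Chow motive to itself, placed in degree zero. It sends $M^c(X)_{\Q}$ to the complex of Gillet and Soul\'e \cite{GiS},
\begin{equation}\label{eq-weight-complex}
K=[K_3\to K_2\to K_1\to K_0],\qquad K_j=M(D^{[j]})_{\Q}.
\end{equation}
Here $D^{[0]}=\bar X$, and $D^{[j]}$ is the disjoint union of the $j$-fold intersections of the $D_i$. The argument below is a special case of Wildeshaus' conservativity theorem for motives of abelian type \cite{Wi}.

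\begin{proposition}\label{prop-rational}
Let $X$ be $\Q$-acyclic. Then $\tM(X)_{\Q}=0$ if and only if $\CH_0(\bar X)\otimes\Q=\Q$.
\end{proposition}

\begin{proof}
One implication is Lemma \ref{lemma-necessary}. Suppose that $\CH_0(\bar X)\otimes\Q=\Q$.

We first check that all terms of \eqref{eq-weight-complex} lie in $\cC$. This is clear for $K_2$ and $K_3$, and for $K_0$ it is Theorem \ref{thm-GG}. By Lemma \ref{lemma-forms} and Theorem \ref{thm-Bloch}, the group $\CH_0(D_i\times\PP^1)=\CH_0(D_i)$ is supported on a curve. Since $M(D_i)$ is a summand of $M(D_i\times\PP^1)$, Theorem \ref{thm-GG} gives $K_1\in\cC$.

The weight spectral sequence
$$
E^1_{j,q}=H_q(D^{[j]},\Q)\Rightarrow H^{BM}_{j+q}(X,\Q)
$$
degenerates at $E^2$ \cite{De}. As $X$ is $\Q$-acyclic, its abutment is spanned by the fundamental class, which comes from $E^1_{0,6}$. Thus the complex $H(K)$ is exact at $H(K_j)$ for $j>0$, and its homology at $H(K_0)$ has dimension one.

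By Lemma \ref{lemma-split}(2), the map $K_3\to K_2$ is a split monomorphism. So $K$ is homotopy equivalent to the complex $[K_2/K_3\to K_1\to K_0]$, whose terms lie in $\cC$. Repeating this twice, we find that $K$ is homotopy equivalent to a single object $P\in\cC$, placed in degree zero, with $\dim H(P)=1$. From \eqref{eq-N} we get
$$
P\cong\LL^3\oplus t(N(X)_{\Q}).
$$
Let $e$ be the projector of $P$ onto the second summand. Since $H(\LL^3)\neq0$, we have $H(e)=0$. By Lemma \ref{lemma-split}(1), $e$ is nilpotent, hence zero. The functor $t$ is conservative, so $N(X)_{\Q}=0$ and $\tM(X)_{\Q}=0$.
\end{proof}

\begin{remark}\label{remark-necessary}
Suppose conversely that $\tM(X)_{\Q}=0$. Then $K$ is homotopy equivalent to $\LL^3$ in degree zero, so the identity of $K_1$ factors through $K_2\oplus K_0$. This sum lies in $\cC$, by Lemma \ref{lemma-necessary} and Theorem \ref{thm-GG}. Hence $M(D_i)_{\Q}\in\cC$, which implies Bloch's conjecture for $D_i$. Any proof of Conjecture \ref{conj} for $X$ therefore proves Bloch's conjecture for the boundary components of $X$.
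\end{remark}

\subsection{Comparison with \'etale motivic cohomology}
For a smooth variety $V$, let $H^j_{\et}(V,\Z(n))$ be the \'etale hypercohomology of the motivic complex $\Z(n)$. Let $\alpha$ be the projection from the \'etale to the Zariski site of $V$. The map $\Z(n)\to R\alpha_*\Z(n)_{\et}$ induces
$$
\cl:H^j(V,\Z(n))\to H^j_{\et}(V,\Z(n)).
$$
Both sides are presheaves with transfers in $V$, and $\cl$ respects the transfers \cite[Lectures~6, 13, 14]{MVW}. We use the following facts.
\begin{itemize}
\item[(a)] $\Q(n)\cong R\alpha_*\Q(n)_{\et}$ \cite[Lecture~14]{MVW}.
\item[(b)] $\Z/m(n)_{\et}\cong\mu_m^{\otimes n}$ \cite[Theorem~10.3]{MVW}.
\item[(c)] $\Z(n)\cong\tau_{\leq n+1}R\alpha_*\Z(n)_{\et}$. This is the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite[\S6]{V2}.
\end{itemize}
The next lemma is a standard consequence; compare \cite{Ka}.

\begin{lemma}\label{lemma-injective}
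Let $V$ be smooth and $n\geq0$.
\begin{enumerate}
\item The map $\cl$ is injective for $j\leq n+2$. If $n\geq\dim V$, it is bijective for all $j$.
\item If $Y\subset V$ is closed and nowhere dense, then the map on cohomology with supports
$$
\cl:H^j_Y(V,\Z(n))\to H^j_{Y,\et}(V,\Z(n))
$$
is injective for $j\leq n+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the cone of $\Z(n)\to R\alpha_*\Z(n)_{\et}$. The complex $\Z(n)$ has no cohomology sheaves in degrees $>n$. By (c) we get $\cH^q(B)=0$ for $q\leq n+1$. By (a), we get
$$
\cH^q(B)=R^q\alpha_*\Z(n)_{\et}\cong R^{q-1}\alpha_*(\Q/\Z)(n)_{\et}\qquad\text{for $q\geq n+2$.}
$$

For (1). The kernel of $\cl$ is a quotient of $H^{j-1}(V,B)$, which vanishes for $j\leq n+2$. If $n\geq\dim V$ then $B=0$, by (b) and Artin's vanishing theorem for affine varieties.

For (2). The kernel is a quotient of $H^{j-1}_Y(V,B)$. This group vanishes for $j\leq n+2$. For $j=n+3$ it equals
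$$
H^0_Y\big(V,R^{n+1}\alpha_*(\Q/\Z)(n)_{\et}\big).
$$
By (b) and the Gersten resolution of Bloch and Ogus \cite{BO}, a section of this sheaf is determined by its values at the generic points of $V$. A section with support in $Y$ is therefore zero.
\end{proof}

\begin{proposition}\label{prop-etale}
Let $X$ be acyclic, and suppose that $\CH_0(\bar X)\otimes\Q=\Q$.
\begin{enumerate}
\item For all smooth $T$, all $j$ and all $n\geq0$, the pull-back
$$
H^j_{\et}(T,\Z(n))\to H^j_{\et}(T\times X,\Z(n))
$$
is bijective.
\item We have $h_i(N(X))=0$ for all $i\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1). It suffices to treat the coefficients $\Q(n)$ and $\Z/m(n)$. For $\Q(n)$ we use (a) and Proposition \ref{prop-rational}. For $\Z/m(n)$ we use (b), the comparison with singular cohomology, and the K\"unneth formula.

For (2). By (1) and Lemma \ref{lemma-injective}(1), the group $\tH^j(T\times X,\Z(3))$ vanishes for $j\leq5$. It also vanishes for $j>6$, because $T\times X$ is smooth. The claim follows from \eqref{eq-Hom-N}.
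\end{proof}

\subsection{Zero cycles on the boundary}
It remains to compute $h_0(N(X))$. The point is that the boundary contributes no zero cycles of degree zero to $\bar X$, over any function field.

\begin{proposition}\label{prop-zero-cycles}
Let $X$ be acyclic, and suppose that $\CH_0(\bar X)\otimes\Q=\Q$. Then the restriction
$$
\cA_0(\bar X)(L)\to\CH_0(X_L)
$$
is bijective for every function field $L$.
\end{proposition}

\begin{proof}
The restriction $\CH_0(\bar X_L)\to\CH_0(X_L)$ is surjective. An acyclic threefold is not complete, so $D$ contains a complex point. Subtracting multiples of this point, we see that the restriction stays surjective on classes of degree zero.

For the injectivity, let $z\in\cA_0(\bar X)(L)$ restrict to zero. By the moving lemma, $z$ is represented by a cycle supported in $X_L$. This cycle spreads out to a finite correspondence $Z$ of degree zero from $T$ to $X$, where $T$ is smooth and connected with function field $L$. Let $\Gamma\subset X\times\bar X$ be the graph of the inclusion, and set
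$$
\xi=(Z\times\id_{\bar X})^*[\Gamma]\in H^6(T\times\bar X,\Z(3)).
$$
The restriction of $\xi$ to the generic fibre $\bar X_L$ is $z$. After shrinking $T$, we may assume that $\xi$ vanishes on $T\times X$.

We claim that $\cl(\xi)=0$. By Proposition \ref{prop-etale}(1), applied to the smooth variety $\bar X$, we have $\cl([\Gamma])=\pr_{\bar X}^*c$ for some $c\in H^6_{\et}(\bar X,\Z(3))$. Since $\cl$ respects transfers,
$$
\cl(\xi)=(Z\times\id_{\bar X})^*\pr_{\bar X}^*c=\deg(Z)\cdot\pr_{\bar X}^*c=0.
$$

Now consider the commutative diagram
$$
\begin{CD}
H^6_{T\times D}(T\times\bar X,\Z(3)) @>>> H^6(T\times\bar X,\Z(3))\\
@V{\cl}VV @VV{\cl}V\\
H^6_{T\times D,\et}(T\times\bar X,\Z(3)) @>>> H^6_{\et}(T\times\bar X,\Z(3)).
\end{CD}
$$
The left arrow is injective by Lemma \ref{lemma-injective}(2). The kernel of the bottom arrow is the cokernel of
$$
H^5_{\et}(T\times\bar X,\Z(3))\to H^5_{\et}(T\times X,\Z(3)).
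$$
This cokernel is zero, because every class on the right comes from $T$, by Proposition \ref{prop-etale}(1). So the bottom arrow is injective as well.

As $\xi$ vanishes on $T\times X$, it lifts to the upper left group. The lift maps to $\cl(\xi)=0$ in the lower right group, and is therefore zero. Hence $\xi=0$ and $z=0$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main-thm}
Let $X$ be a smooth acyclic threefold with compactification $\bar X$.
\begin{enumerate}
\item If $\CH_0(\bar X)\otimes\Q=\Q$, in particular if $X$ is uniruled, then
$$
M^c(X)\cong\Z(3)[6]\oplus\cA_0(\bar X)\qquad\text{in $DM^{\eff}_-$.}
$$
More precisely, $N(X)\cong\cA_0(\bar X)$.
\item $X$ is stably $\A^1$-contractible if and only if $\bar X$ is universally $\CH_0$-trivial.
\end{enumerate}
\end{thm}

\begin{proof}
For (1). Uniruled threefolds satisfy the hypothesis by Lemma \ref{lemma-uniruled}. The morphisms $M(\bar X)\to M^c(X)\to N(X)$ induce a morphism of sheaves with transfers
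$$
\phi:\cA_0(\bar X)\to h_0(N(X)).
$$
For a function field $L$ we have $h_0(\Z(3)[6])(L)=\CH^3({\rm Spec}\,L)=0$. By \eqref{eq-N} and \eqref{eq-h0}, it follows that $h_0(N(X))(L)=\CH_0(X_L)$, and that $\phi(L)$ is the restriction map. Proposition \ref{prop-zero-cycles} shows that $\phi$ is an isomorphism. Finally, $N(X)\cong h_0(N(X))$ by Proposition \ref{prop-etale}(2).

For (2). By Remark \ref{remark-Bachmann} we have to show that $\tM(X)=0$ if and only if $\cA_0(\bar X)=0$. One implication is Lemma \ref{lemma-necessary}. If $\cA_0(\bar X)=0$ then $\CH_0(\bar X)=\Z$, and (1) gives $N(X)=0$. Hence $\tM(X)=0$.
\end{proof}

\subsection{Rational, ruled and uniruled threefolds}

\begin{corollary}\label{cor-ruled}
A smooth acyclic threefold $X$ is stably $\A^1$-contractible in each of the following cases.
\begin{enumerate}
\item $X$ is retract rational, for example rational or stably rational.
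\item $X$ is birational to $S\times\PP^1$ for a surface $S$.
\item $X$ carries a non-trivial action of $\G_a$ or $\G_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main-thm}(2) it suffices to show that $\cA_0(\bar X)=0$.

For (1). Retract rational smooth projective varieties are universally $\CH_0$-trivial \cite[Lemme~1.5]{CP}.

For (2). We may assume that $S$ is smooth and projective. Lemma \ref{lemma-forms} gives $p_g(S)=q(S)=0$, so $\CH_0(S)=\Z$ by Theorem \ref{thm-Bloch}. The group $H_1(S,\Z)\cong H_1(\bar X,\Z)$ is a quotient of $H_1(X,\Z)=0$. By Poincar\'e duality, $H^*(S,\Z)$ is torsion free. A smooth projective surface with $\CH_0=\Z$ and torsion free cohomology is universally $\CH_0$-trivial \cite[\S1]{ACP}. Thus $\cA_0(\bar X)\cong\cA_0(S)=0$.

For (3). By Rosenlicht's theorem \cite{Ro}, $X$ is birational to the product of a surface with $\PP^1$, and (2) applies.
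\end{proof}

For uniruled threefolds we can still say the following.

\begin{corollary}\label{cor-uniruled}
Let $X$ be a smooth, acyclic and uniruled threefold.
\begin{enumerate}
\item If $X'$ is a smooth acyclic threefold which is stably birational to $X$, then $M(X')\cong M(X)$.
\item We have $\tH^j(X,\Z(n))=0$ for all $j$ and all $n\geq0$.
\item If $X$ is affine, then every vector bundle on $X$ is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1). The sheaf $\cA_0$ is a stable birational invariant. So Theorem \ref{main-thm}(1) applies to both threefolds and gives $N(X')\cong N(X)$. Now take duals.

For (2). By Lemma \ref{lemma-uniruled} and Proposition \ref{prop-etale}(1), we have $\tH^j_{\et}(X,\Z(n))=0$. We may assume that $j\leq2n$. Then $j\leq n+2$ or $n\geq3$, and in both cases $\cl$ is injective by Lemma \ref{lemma-injective}(1).

For (3). By (2), $\CH^n(X)=0$ for $n>0$. A vector bundle on a smooth affine complex threefold is determined by its rank and its Chern classes (\cite{MM}, \cite{AF}).
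\end{proof}

\begin{remark}
Statement (3) is due to Liu and Roy if $X$ is rational and contractible \cite{LR}. They prove that $\CH^2(X)=0$ for a contractible affine threefold whenever $\CH_0(\bar X)$ is supported on a curve, so the contractible uniruled case also follows from their work and Lemma \ref{lemma-uniruled}.

Corollary \ref{cor-uniruled} applies to every smooth acyclic affine threefold which is not of log general type. Indeed, $D$ is big if $X$ is affine, and $K_{\bar X}$ is pseudo-effective if $X$ is not uniruled \cite{BDPP}. In that case $K_{\bar X}+D$ is big.
\end{remark}

The proof of Proposition \ref{prop-zero-cycles} shows that the sections of $\cA_0(\bar X)$ have trivial \'etale cycle class. Cohomological information alone should not be expected to force their vanishing: Ottem has found rationally connected threefolds with a cohomological decomposition of the diagonal which are not universally $\CH_0$-trivial \cite{Ot}.

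\begin{question}
Is there a smooth, acyclic and uniruled threefold $X$ with $\cA_0(\bar X)\neq0$?
\end{question}

\end{document}
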